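\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{\textbf{Q.E.D.}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dd}{\mathrm d}

\title{The partition function of the three-legged star matrix model\\ as an isomonodromic tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three matrices with polynomial potentials of degrees $d_1+1$, $d_2+1$, $d_3+1$ are coupled by Itzykson--Zuber terms to a fourth matrix, whose polynomial potential has any degree. We prove that if $1/d_1+1/d_2+1/d_3>1$, then for every matrix size the partition function is an explicit elementary multiple of the Jimbo--Miwa--Ueno tau-function of a polynomial connection of type $A$, $D$ or $E$. Type $A$ contains the theorem of Bertola and Marchal on the two-matrix model. Type $D_4$ contains the three-state Potts model on random triangulations.
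\end{abstract}

\tableofcontents

\section{Introduction}

Multi-matrix models describe spin systems on random surfaces. Some of them are governed, for every matrix size $N$, by a linear ODE whose rank does not depend on $N$. We study this property for the measure
\begin{equation}\label{model}
\exp\Big[-\tr\Big(V_0(M_0)+\sum_{l=1}^3\big(V_l(M_l)-M_0M_l\big)\Big)\Big]\,\dd M_0\,\dd M_1\,\dd M_2\,\dd M_3 ,
\end{equation}
where the potentials are polynomials and $\deg V_l=d_l+1$ for $l=1,2,3$. We call $M_1,M_2,M_3$ the \emph{legs} of the star.

If two legs are Gaussian, they can be integrated out and the two-matrix model remains. Bertola and Marchal \cite{BM} proved that its partition function is an isomonodromic tau-function, in a sense that extends the one of Jimbo, Miwa and Ueno \cite{JMU}. Their proof uses the Riemann--Hilbert problem (RHP) of \cite{KM} for biorthogonal polynomials. The one-matrix case is in \cite{BEH1,BEH2}, and other moment determinants are treated in \cite{B1}. The RHP was extended to rational potentials and hard edges in \cite{B2}, and biorthogonal polynomials also solve open chains of matrices \cite{EM,BEH3}. Recently the two-matrix RHP was used to obtain the critical partition function of the Ising model on random maps \cite{DHL}.

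In all these works the partition function is a determinant of moments. This mechanism fails at a vertex with three neighbours, where a Vandermonde determinant survives in the \emph{denominator}. The basic example is the three-state Potts model \cite{Kaz}. Its planar limit has been solved \cite{Daul,EB,ZJ,BBM}, but we know of no published RHP for it at finite $N$.

We show that the isomonodromic description survives if $SL_n$ is replaced by another simple group. Assume from now on that
\begin{equation}\label{dynkin}
\frac1{d_1}+\frac1{d_2}+\frac1{d_3}>1 .
\end{equation}
The star-shaped graph with arms of $d_1-1$, $d_2-1$, $d_3-1$ nodes is then the Dynkin diagram of a simple Lie algebra $\g$:
\[
\begin{array}{c|ccccc}
(d_1,d_2,d_3)&(1,d,d')&(2,2,d)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
\g&A_{d+d'-1}&D_{d+2}&E_6&E_7&E_8
\end{array}
\]
We attach to \eqref{model} an RHP with values in the corresponding group, which is solvable exactly when the partition function $\Z_N$ is nonzero (Thm.~\ref{rhp}). Its solution satisfies a polynomial ODE and polynomial deformation equations. The main result, Thm.~\ref{main}, is the identity
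\[
\Z_N=c\,\tau_N\prod_{l=1}^3 v_l^{-\frac{N^2}{2d_l}-\frac{d_l-1}{24d_l}}\;e^{Ns_l-f_l}.
\]
Here $\tau_N$ is the Jimbo--Miwa--Ueno tau-function of that ODE, $c$ is a constant, $v_l$ is the leading coefficient of $V_l'$, and $s_l,f_l$ are explicit Laurent polynomials in the coefficients of $V_l$.

The theorem of \cite{BM} is the case $(d,1,1)$. There the tau-function is defined relative to a non-elementary ``bare'' solution. We treat that definition too, and we compute its ratio to $\tau_N$.

The proof replaces determinants by matrix elements of the basic representation of the affine algebra \cite{FK}. Several of its ingredients are known. Vertex operators were used in \cite{KMMMP,Kos} for the ADE quiver matrix models, whose interaction is of Cauchy type. Tau-functions as matrix elements of loop groups are classical \cite{KW,PS}. The effect of Schlesinger transformations on tau-functions is studied in \cite{JM,BC}, and the spectral method of Appendix~\ref{B} follows an idea of \cite{BMo}. The orthogonal group in the case $(2,2,d)$ was suggested by Okada's Pfaffian identity \cite{Ok}. The new points are the identification of the star integrand with a current correlator (Lemma~\ref{corr}) and its connection with an RHP.

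\section{A Riemann--Hilbert formulation of the star model}

For $l=1,2,3$ write
\[
V_l'(y)=\sum_{k=0}^{d_l}v_{l,k}\,y^k,\qquad v_l:=v_{l,d_l}\neq0,\qquad d_l\ge1 .
\]
All four potentials vanish at $0$. Their coefficients are the \emph{times} $t$, which range in a small ball. A prime is the derivative in the argument and $\delta$ is the differential in $t$. By $\res$ we mean the residue at $x=\infty$, that is, minus the coefficient of $x^{-1}$.

A \emph{cycle} $\gamma_l$ for the $l$-th leg is a linear combination of contours whose ends go to infinity in directions where $\operatorname{Re}(v_ly^{d_l+1})>0$. Put
\[
w_{l,j}(x)=\int_{\gamma_l}y^je^{xy-V_l(y)}\,\dd y,\qquad \mathbf w_l=(w_{l,0},\dots,w_{l,d_l-1})^T .
\]
Differentiation and integration by parts give
\begin{equation}\label{rules}
w_{l,j}'=w_{l,j+1},\qquad
\frac{\partial w_{l,j}}{\partial v_{l,k}}=-\frac{w_{l,j+k+1}}{k+1},\qquad
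x\,w_{l,j}=\sum_{k=0}^{d_l}v_{l,k}w_{l,j+k}-j\,w_{l,j-1}.
\end{equation}

The eigenvalues of $M_0$ lie on a contour $\Gamma$. It is a finite union of disjoint smooth oriented curves from infinity to infinity, straight outside a compact set, and it has an embedded tubular neighbourhood of constant width (the \emph{tube}). Each component carries its own triple of cycles, and in its part of the tube $w_{l,j}$ refers to these cycles. This freedom generalizes the matrix $\varkappa$ of \cite{BM}.

We assume that each product $e^{-V_0}w_{1,i}w_{2,j}w_{3,k}$ decays exponentially in the tube, uniformly in $t$. The functions $w_{l,j}$ are entire of order at most $1+1/d_l$. The assumption therefore holds whenever
\begin{equation}\label{auto}
\begin{gathered}
\deg V_0>1+1/d_l\ \text{ for all }l,\ \text{ and}\\
\text{the leading term of $V_0$ has positive real part along the ends of $\Gamma$.}
\end{gathered}
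\end{equation}

The \emph{partition function} is defined by $\Z_0=1$ and
\begin{equation}\label{Z}
\Z_N=\frac1{N!}\int_{\Gamma^N}\frac{\prod_{l=1}^3\det\big[w_{l,j-1}(z_i)\big]_{i,j=1}^N}{\Delta(z)}\ \prod_{i=1}^Ne^{-V_0(z_i)}\dd z_i ,
\end{equation}
where $\Delta$ is the Vandermonde determinant. The integrand is holomorphic when all $z_i$ lie in the tube: different components stay apart, and on one component the determinants vanish at $z_i=z_j$.

By the Itzykson--Zuber formula \cite{IZ}, integrating \eqref{model} over a Hermitian $M_l$ gives a constant times $\det[w_{l,j-1}(z_i)]/\Delta(z)$. The angular part of $M_0$ gives $\Delta(z)^2$. Hence for real contours \eqref{Z} is the total mass of \eqref{model}, up to a constant depending on $N$.

We shall use the integers
\[
n_{l,a}=\#\{0\le j<N:\ j\equiv a \bmod d_l\}\quad(0\le a<d_l),\qquad
m_l=\sum_{j=0}^{N-1}\Big\lfloor \frac{j}{d_l}\Big\rfloor .
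\]
By \eqref{rules}, $x^mw_{l,a}$ equals $v_l^mw_{l,md_l+a}$ plus a combination of functions of lower index. Therefore
\begin{equation}\label{tri}
\det\big[z_i^{\,m}w_{l,a}(z_i)\big]_{i;\ (a,m),\ 0\le m<n_{l,a}}=\pm\, v_l^{m_l}\det\big[w_{l,j-1}(z_i)\big].
\end{equation}

\subsection{The Lie algebra and its basic representation}

Take the lattice with orthogonal basis $\phi$ and $e^l_a$ ($l=1,2,3$, $0\le a<d_l$), where $(e^l_a,e^l_a)=1$ and $(\phi,\phi)=-1$. Let $\mathsf Q$ be the sublattice generated by the vectors
\begin{equation}\label{rho}
\rho_{abc}=\phi+e^1_a+e^2_b+e^3_c,\qquad
(\rho_{abc},\rho_{a'b'c'})=\delta_{aa'}+\delta_{bb'}+\delta_{cc'}-1 .
\end{equation}
It has the basis formed by $\rho_{000}$ and the $e^l_{a+1}-e^l_a$. The Gram matrix of this basis is the Cartan matrix of the star-shaped graph, so $\mathsf Q$ is the root lattice of $\g$. We identify the Cartan subalgebra with $\mathsf Q\otimes\C$ and extend $(\,,)$ to an invariant form on $\g$. Let $G$ be the simply connected group, realized as a matrix group.

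The coefficient of $\phi$ grades $\g=\bigoplus_k\g_k$. Put $\mathfrak u=\bigoplus_{k>0}\g_k$ and $U=\exp\mathfrak u$. Note that $\mathfrak u$ is orthogonal to $\g_0\oplus\mathfrak u$.

A vector of $\mathsf Q$ of degree $k$ has the form $k\phi+\beta^1+\beta^2+\beta^3$, where the coordinates of each $\beta^l$ add up to $k$. Requiring square length $2$ shows that the roots of $\g_0$ are the $e^l_a-e^l_{a'}$, and that the roots of $\g_1$ are the $\rho_{abc}$.

Let $\varepsilon$ be the bimultiplicative sign with $\varepsilon(e^l_a,e^l_{a'})=-1$ for $a>a'$, and $\varepsilon=1$ on all other pairs of basis vectors. By \eqref{rho}, the relation $\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$ holds for the generators $\rho_{abc}$, hence on $\mathsf Q$. So we may use $\varepsilon$ in the Frenkel--Kac construction \cite{FK}, \cite[Ch.~7]{FLM}, which provides the following.

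\begin{itemize}
\item There are root vectors with $[E_\alpha,E_\beta]=\varepsilon(\alpha,\beta)E_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root.
\item The central extension of $\g[x,x^{-1}]$ by the cocycle $-\res(X',Y)$ acts at level one on a graded module $\mathcal F$. This module has extremal vectors $|\beta\rangle$, $\beta\in\mathsf Q$, with dual covectors $\langle\beta|$, and $\g[x]$ annihilates $|0\rangle$.
\item The currents $J(X,z)=\sum_n(Xx^n)z^{-n-1}$, $X\in\g$, have rational correlators that do not depend on the order of the factors. For roots $\alpha_i$ with sum $\beta$,
\begin{equation}\label{fk}
\langle\beta|\prod_iJ(E_{\alpha_i},z_i)|0\rangle=\prod_{i<j}\varepsilon(\alpha_i,\alpha_j)\,(z_i-z_j)^{(\alpha_i,\alpha_j)} .
\end{equation}
The left side is zero if the sum of the $\alpha_i$ is not $\beta$.
\end{itemize}

Identify $E_{\rho_{abc}}$ with the basis vector $e_a\otimes e_b\otimes e_c$, so that
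\[
\g_1=\C^{d_1}\otimes\C^{d_2}\otimes\C^{d_3}.
\]
The sign $\varepsilon(e^1_{a'}-e^1_a,\rho_{abc})$ does not depend on $b,c$, and likewise for the other legs. So each root vector of $\g_0$ acts as a matrix unit on one tensor factor, up to sign. The action of $\g_0$ on $\g_1$ is faithful, and we obtain a surjective homomorphism
\[
\iota:\mathfrak{gl}_{d_1}\oplus\mathfrak{gl}_{d_2}\oplus\mathfrak{gl}_{d_3}\to\g_0
\]
under which the action on $\g_1$ is the tensor product action. We also write $\iota$ for the induced map from the universal cover of $\prod_l GL_{d_l}$ to $G$; the choice of lifts will play no role. On each $\mathfrak{sl}_{d_l}$ the form $(\,,)$ is the trace form, hence
\begin{equation}\label{form}
(\iota A,\iota B)=\sum_l\tr A_lB_l+\big(\text{a bilinear form in the traces of the $A_l$ and the $B_l$}\big).
\end{equation}

The matrix size enters through the element
\[
\lambda=\sum_{j=0}^{N-1}\rho_{j\bmod d_1,\ j\bmod d_2,\ j\bmod d_3}=N\phi+\sum_{l,a}n_{l,a}e^l_a\ \in\mathsf Q .
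\]
It satisfies $(\lambda,\iota A)=\sum_{l,a}n_{l,a}(A_l)_{aa}$, and $\Ad_{x^\lambda}$ multiplies $(A_l)_{aa'}$ by $x^{n_{l,a}-n_{l,a'}}$. The potentials enter through the weight
\[
w(x)=e^{-V_0(x)}\,\mathbf w_1(x)\otimes\mathbf w_2(x)\otimes\mathbf w_3(x)\ \in\g_1 .
\]

\begin{lemma}\label{corr}
The correlator $\langle\lambda|\prod_{i=1}^NJ(w(z_i),z_i)|0\rangle$ equals $\pm v_1^{m_1}v_2^{m_2}v_3^{m_3}$ times the integrand of \eqref{Z}.
\end{lemma}

\begin{proof}
Expand each $w(z_i)$ in the basis $E_{\rho_{abc}}$ and apply \eqref{fk} and \eqref{rho}. The sum factorizes over the legs, and the correlator becomes
\[
\frac{\prod_ie^{-V_0(z_i)}}{\prod_{i<j}(z_i-z_j)}\ \prod_{l=1}^3\ \sum_{(a_i)}(-1)^{\#\{i<j:\ a_i>a_j\}}\prod_iw_{l,a_i}(z_i)\prod_{i<j,\ a_i=a_j}(z_i-z_j).
\]
The $l$-th sum runs over the sequences $(a_1,\dots,a_N)$ that take each value $a$ exactly $n_{l,a}$ times. Up to an overall sign, it is the Laplace expansion of the left side of \eqref{tri} along the groups of columns with equal $a$.
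\end{proof}

\subsection{Riemann--Hilbert characterization of the partition function}

Consider the following RHP for a function $Y_N$ with values in $G$.
\begin{enumerate}
\item $Y_N$ is holomorphic in $\C\setminus\Gamma$ and has continuous boundary values.
\item On $\Gamma$ one has $Y_{N,+}=Y_{N,-}\exp\big(2\pi i\,w(x)\big)$.
\item As $x\to\infty$ one has $Y_N(x)=\big(1+O(x^{-1})\big)x^{\lambda}$.
\end{enumerate}
A hat will denote the asymptotic series at infinity. Elements of $G_-=\exp\big(x^{-1}\g[[x^{-1}]]\big)$ act on the right on the graded dual of $\mathcal F$, and only finitely many terms contribute to each such action.

\begin{theorem}\label{rhp}
For $N=0$ the RHP has a solution $Y_0$ with values in $U$, and for every $N$
\begin{equation}\label{sigma}
\sigma_N:=\langle\lambda|\hat Y_0^{-1}|0\rangle=\pm\, v_1^{m_1}v_2^{m_2}v_3^{m_3}\,\Z_N .
\end{equation}
The RHP for $Y_N$ is solvable if and only if $\Z_N\ne0$. In that case the solution is unique, depends holomorphically on $t$, and equals $P_NY_0$ with $P_N\in G[x]$.
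\end{theorem}

\begin{proof}
\emph{Step 1: the case $N=0$.}
Let $f$ be holomorphic and exponentially small in a tube. Its Cauchy transform $\mathcal Cf(x)=\int_\Gamma f(z)\,\dd z/(z-x)$ has jump $2\pi if$. Deforming $\Gamma$ locally shows that $\mathcal Cf$ is bounded, continues from both sides into a smaller tube, and has an asymptotic series in $x^{-1}$ that is uniform up to $\Gamma$.

Suppose that a $U$-valued function $Y$ satisfies $Y_-e^{2\pi iw}Y_+^{-1}=e^{2\pi if}$ with $f=f_k+f_{k+1}+\cdots$ and $f_j\in\g_j$. Then $\exp(\mathcal Cf_k)Y$ satisfies the same relation with $k$ raised by one, and the new $f$ is again exponentially small in a tube. Starting from $Y=1$, we reach $Y_0$ in finitely many steps.

\emph{Step 2: splitting the jump.}
Let $Y_0^\theta$ be obtained from $Y_0$ by multiplying the $\g_k$-component of its logarithm by $\theta^k$. It has jump $\exp(2\pi i\theta w)$. Since $\lambda$ has degree $N$, we have $\langle\lambda|(\hat Y_0^\theta)^{-1}|0\rangle=\theta^N\sigma_N$.

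These identities are polynomial in $\theta$. We may therefore put $\theta=\theta_1+\dots+\theta_N$, where the $\theta_m$ commute and $\theta_m^2=0$. Then
\[
\theta^N=N!\,\theta_1\cdots\theta_N,\qquad \exp(2\pi i\theta w)=\prod_{m=1}^N(1+2\pi i\theta_mw).
\]
Let $\Gamma^{(1)},\dots,\Gamma^{(N)}$ be successive parallel copies of $\Gamma^{(0)}=\Gamma$, on its $+$ side and inside the tube. Between $\Gamma^{(m-1)}$ and $\Gamma^{(m)}$, multiply $Y_0^\theta$ on the right by $\exp(-2\pi i(\theta_m+\dots+\theta_N)w)$. The resulting function has the same asymptotic series. It has no jump on $\Gamma$, and has jump $1+2\pi i\theta_mw$ on $\Gamma^{(m)}$.

This new problem can be solved one contour at a time. Put $Y^{(0)}=1$ and
\begin{equation}\label{rec}
Y^{(m)}=(1+\theta_mK_m)Y^{(m-1)},\qquad
K_m(x)=\int_{\Gamma^{(m)}}\frac{\Ad_{Y^{(m-1)}(z)}w(z)}{z-x}\,\dd z .
\end{equation}
Then $Y^{(m)}$ has the required jumps on the first $m$ contours and tends to $1$. By Liouville's theorem $Y^{(N)}$ is the function just constructed, so
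\begin{equation}\label{IN}
\langle\lambda|(\hat Y^{(N)})^{-1}|0\rangle=N!\,\theta_1\cdots\theta_N\,\sigma_N .
\end{equation}

\emph{Step 3: a Ward identity.}
Let $X,X_i\in\mathfrak u$ and let $\langle\xi|$ be in the graded dual of $\mathcal F$. Split $J(X,z)$ into its modes with $n<0$ and $n\ge0$. The first part is the loop $X/(x-z)$, expanded at $x=\infty$. Commute the second part to the right, where it annihilates $|0\rangle$. No central terms arise, because $(\mathfrak u,\mathfrak u)=0$. We get
\begin{multline}\label{ward}
\langle\xi|J(X,z)\prod_iJ(X_i,z_i)|0\rangle
=\langle\xi|\frac{X}{x-z}\prod_iJ(X_i,z_i)|0\rangle\\
+\sum_i\frac1{z-z_i}\langle\xi|J([X,X_i],z_i)\prod_{j\ne i}J(X_j,z_j)|0\rangle .
\end{multline}
For $0\le m\le N$ define
\[
I_m=\sum_{A\subset\{m+1,\dots,N\}}\int\langle\lambda|(\hat Y^{(m)})^{-1}\prod_{i\in A}J\big(\Ad_{Y^{(m)}(z_i)}w(z_i),z_i\big)|0\rangle\prod_{i\in A}\theta_i\,\dd z_i ,
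\]
where $z_i$ runs over $\Gamma^{(i)}$. The integrals converge because the contours are at positive mutual distance.

We claim that $I_{m-1}=I_m$. In the terms of $I_{m-1}$ with $m\in A$, apply \eqref{ward} to the current at $z_m$ and integrate over $z_m$. The first term of \eqref{ward} inserts $-\theta_m\hat K_m$ to the right of $(\hat Y^{(m-1)})^{-1}$. The other terms replace one argument $X_i$ by $\theta_m[K_m(z_i),X_i]$. Now add the terms with $m\notin A$. By \eqref{rec} and $\theta_m^2=0$, the total effect is to replace $Y^{(m-1)}$ by $Y^{(m)}$ everywhere. This proves the claim.

The quantity $I_N$ is the left side of \eqref{IN}. In $I_0$ only $|A|=N$ contributes, since $\lambda$ has degree $N$. Hence
\[
N!\,\sigma_N=\int_{\Gamma^{(1)}}\dd z_1\cdots\int_{\Gamma^{(N)}}\dd z_N\ \langle\lambda|\prod_{i=1}^NJ(w(z_i),z_i)|0\rangle .
\]
By Lemma~\ref{corr} the integrand is holomorphic in the product of the tubes. We may thus move all contours back to $\Gamma$, and \eqref{sigma} follows.

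\emph{Step 4: solvability.}
If $Y_N$ is a solution, then $P_N=Y_NY_0^{-1}$ is entire and of polynomial growth. So the solutions correspond exactly to the $P_N\in G[x]$ with $P_N\hat Y_0x^{-\lambda}\in G_-$. By Lemma~\ref{birk} in Appendix~\ref{A}, such a $P_N$ exists if and only if $\sigma_N\ne0$, and it is then unique and holomorphic in $t$.
\end{proof}

\subsection{Passage to constant jumps}

By \eqref{rules}, the vector $\mathbf w_l$ satisfies a system
\begin{equation}\label{leg}
\mathbf w_l'=A_l\mathbf w_l,\qquad \delta\mathbf w_l=H_l\mathbf w_l ,
\end{equation}
whose matrices are polynomial in $x$ and independent of the cycle. The matrix $A_l$ is the companion matrix of $(V_l'(y)-x)/v_l$.

To describe the formal solution we drop the index $l$ for a moment. Put
\[
\zeta=x^{1/d},\qquad \mu=v^{-1/d},\qquad \varpi=e^{2\pi i/d}.
\]
Let $y(\zeta)=\mu\zeta+O(1)$ be the root of $V'(y)=x$. Define a polynomial $q$ with $q(0)=0$, and two functions $s,f$ of the times, by
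\begin{equation}\label{sf}
x\,y(\zeta)-V(y(\zeta))=q(\zeta)+s+O(\zeta^{-1}),\qquad
f=\frac d2\cdot\big(\text{coefficient of $\zeta^{-d}$ in }y(\zeta)q(\zeta)\big).
\end{equation}
Changing the root $\mu$ amounts to replacing $\zeta$ by $\varpi\zeta$, which affects neither $s$ nor $f$. Both are therefore polynomials in $v^{-1}$ and the coefficients of $V$.

\begin{lemma}\label{formal}
The system \eqref{leg} is compatible and has the formal fundamental solution $\hat\Phi=F(x)\,x^{S}C\,e^{T}$, where, for $0\le j,k<d$,
\[
S=\diag\Big(\frac{2j-d+1}{2d}\Big),\qquad C=(\varpi^{jk}),\qquad T=\diag\big(q(\varpi^k\zeta)\big).
\]
Here $F$ is a power series in $x^{-1}$, and $F(\infty)$ is lower triangular with diagonal entries $e^{s}\mu^{j+1/2}$.
\end{lemma}

The proof is in Appendix~\ref{B}. Let $\Phi_l$ be an actual fundamental solution of \eqref{leg}, entire in $x$. Then $\mathbf w_l=\Phi_l\kappa_l$, where $\kappa_l$ depends only on the component of $\Gamma$. Define the bare solution, its formal counterpart, and the dressed solution by
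\[
\Xi=\iota(e^{-V_0}\Phi_1,\Phi_2,\Phi_3),\qquad
\hat\Xi=\iota(e^{-V_0}\hat\Phi_1,\hat\Phi_2,\hat\Phi_3),\qquad
\Psi_N=Y_N\,\Xi .
\]
We write $\iota(F)=\iota(F_1,F_2,F_3)$, and similarly $\iota(S)$ and $\iota(C)$. We also put $\mathbf T=\iota(T_1-V_0,T_2,T_3)$.

\begin{theorem}\label{iso}
Suppose $\Z_N\ne0$. Then the following hold.
\begin{enumerate}
\item The jumps $\Psi_{N,+}=\Psi_{N,-}\exp(2\pi i\,\kappa_1\otimes\kappa_2\otimes\kappa_3)$ are independent of $x$ and $t$.
\item $D_N=\Psi_N'\Psi_N^{-1}$ and $\Omega_N=\delta\Psi_N\Psi_N^{-1}$ are polynomials in $x$ with coefficients in $\g$.
\item The same equations have the formal solution
\begin{equation}\label{formalPsi}
\hat\Psi_N=\hat Y_N\hat\Xi=F_N(x)\,x^{\lambda+\iota(S)}\,\iota(C)\,e^{\mathbf T},\qquad F_N\in G[[x^{-1}]].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The first point follows from $w=\Ad_\Xi(\kappa_1\otimes\kappa_2\otimes\kappa_3)$. Hence $D_N$ and $\Omega_N$ are entire. We have
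\[
D_N=Y_N'Y_N^{-1}+\Ad_{Y_N}(\Xi'\Xi^{-1}),\qquad \Omega_N=\delta Y_NY_N^{-1}+\Ad_{Y_N}(\delta\Xi\,\Xi^{-1}),
\]
and the logarithmic derivatives of $\Xi$ are polynomials. So $D_N$ and $\Omega_N$ have polynomial growth, which proves the second point. The asymptotic expansions of these two identities say that $\hat Y_N\hat\Xi$ is a formal solution.

Finally, for $a<a'$ we have $n_{l,a}-n_{l,a'}\in\{0,1\}$ and $(F_l)_{aa'}=O(x^{-1})$. Thus $x^\lambda\iota(F)x^{-\lambda}\in G[[x^{-1}]]$, which gives \eqref{formalPsi}.
\end{proof}

So $\Psi_N'=D_N\Psi_N$ is an isomonodromic family in the sense used in \cite{BM}, and the Lie algebra is the same for all $N$.

\section{The $\tau$-function}

\begin{definition}\label{tau}
On the set where $\Z_N\ne0$, consider the one-forms
\[
\omega_N=-\res\big(\hat\Psi_N^{-1}\hat\Psi_N',\ \delta\mathbf T\big),\qquad
\omega_N^{\Xi}=-\res\big(\hat Y_N^{-1}\hat Y_N',\ \delta\Xi\,\Xi^{-1}\big).
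\]
The tau-functions are defined, up to constant factors, by $\delta\log\tau_N=\omega_N$ and $\delta\log\tau^\Xi_N=\omega^\Xi_N$.
\end{definition}

Both forms will be shown to be closed. The second is the form of \cite{BM}, with $(\,,)$ in place of the trace.

The first is the Jimbo--Miwa--Ueno form at a ramified singular point. Indeed, write \eqref{formalPsi} as $\hat\Psi_N=F_N\mathcal E$. The expression $(\mathcal E^{-1}\mathcal E',\delta\mathbf T)$ contains only powers of $x$ greater than $-1$. Hence
\[
\omega_N=-\res(F_N^{-1}F_N',\ \delta\mathcal E\,\mathcal E^{-1}),
\]
which is the residue formula of \cite{JMU} when $\mathcal E$ is diagonal.

In a representation whose trace form is $k\,(\,,)$, the usual tau-function of the linear system is $\tau_N^k$. One has $k=1$ for the vector representation of $\mathfrak{sl}_n$ and $k=2$ for that of $\mathfrak{so}_n$. For the representations of $E_6,E_7,E_8$ of dimensions $27,56,248$ one has $k=6,12,60$.

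\subsection{The Schlesinger transformation from size $0$ to size $N$}

The polynomial $P_N$ is a Schlesinger transformation that shifts the exponent at infinity by $\lambda$. We perform it in one step, so the intermediate partition functions are allowed to vanish.

\begin{proposition}\label{p1}
We have $\omega^\Xi_N=\delta\log\sigma_N$.
\end{proposition}

\begin{proof}
Put $\Theta=P_N^{-1}P_N'$, which is a polynomial. Then
\[
\hat Y_N^{-1}\hat Y_N'=\Ad_{\hat Y_0}^{-1}\Theta+\hat Y_0^{-1}\hat Y_0' .
\]
The last term lies in $\mathfrak u$, so it is orthogonal to $\delta\Xi\,\Xi^{-1}\in\g_0$. Moreover $\Ad_{\hat Y_0}(\delta\Xi\,\Xi^{-1})=\Omega_0-\delta\hat Y_0\hat Y_0^{-1}$, and the polynomial $(\Theta,\Omega_0)$ has no residue. Therefore
\[
\omega_N^\Xi=\res\big(\Theta,\ \delta\hat Y_0\,\hat Y_0^{-1}\big).
\]
This equals $\delta\log\sigma_N$ by Lemma~\ref{birk}.
\end{proof}

\begin{proposition}\label{p2}
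We have
\[
\omega_N=\omega_N^\Xi+\omega_0-\sum_{l,a}n_{l,a}\,\delta\log\big(e^{s_l}\mu_l^{a+1/2}\big),\qquad
\omega_0=\sum_{l=1}^3\Big(\delta f_l+\frac{d_l-1}{24d_l}\,\delta\log v_l\Big).
\]
\end{proposition}

\begin{proof}
Let $B=\iota(\delta F_1F_1^{-1},\delta F_2F_2^{-1},\delta F_3F_3^{-1})$. Since $S_l$ and $C_l$ do not depend on $t$, we have $\Ad_{\hat\Xi}\delta\mathbf T=\delta\Xi\,\Xi^{-1}-B$. Inserting $\hat\Psi_N=\hat Y_N\hat\Xi$ in Def.~\ref{tau} gives
\begin{equation}\label{split}
\omega_N=\omega_N^\Xi+\res\big(\hat Y_N^{-1}\hat Y_N',B\big)-\res\big(\hat\Xi^{-1}\hat\Xi',\delta\mathbf T\big).
\end{equation}

The normalization at infinity implies $\hat Y_N^{-1}\hat Y_N'=\lambda/x+\Ad_{x^\lambda}^{-1}O(x^{-2})$. The three matrices in $B(\infty)$ are lower triangular, so $\Ad_{x^\lambda}B=O(1)$. The middle term of \eqref{split} is thus $-(\lambda,B(\infty))$. By Lemma~\ref{formal} this is the stated sum over $l,a$.

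For $N=0$ the first two terms of \eqref{split} vanish, because $\hat Y_0^{-1}\hat Y_0'\in\mathfrak u$. So the last term is $\omega_0$. We evaluate it with \eqref{form}. The functions $V_0$, $\tr T_l$ and $\tr\hat\Phi_l^{-1}\hat\Phi_l'=\tr A_l$ are polynomials in $x$, and their products have no residue. What remains is
\[
\omega_0=-\sum_l\res\tr\big(\hat\Phi_l^{-1}\hat\Phi_l'\,\delta T_l\big),
\]
which is computed in Lemma~\ref{legtau}.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{dynkin} and let $N\ge0$. The isomonodromic system of Thm.~\ref{iso} is defined wherever $\Z_N\neq0$. Its tau-functions satisfy
\begin{align}
\Z_N&=c\,\tau_N^\Xi\ \prod_{l=1}^3v_l^{-m_l},\label{main1}\\
\Z_N&=c'\,\tau_N\ \prod_{l=1}^3v_l^{-\frac{N^2}{2d_l}-\frac{d_l-1}{24d_l}}\;e^{Ns_l-f_l},\label{main2}
\end{align}
where $s_l,f_l$ are given by \eqref{sf}, and $c,c'$ are nonzero and independent of the times.
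\end{theorem}

\begin{proof}
Formula \eqref{main1} follows from \eqref{sigma} and Prop.~\ref{p1}. For \eqref{main2}, use Prop.~\ref{p2} together with $v_l=\mu_l^{-d_l}$ and
\[
\sum_an_{l,a}=N,\qquad d_lm_l+\sum_an_{l,a}\Big(a+\frac12\Big)=\sum_{j=0}^{N-1}\Big(j+\frac12\Big)=\frac{N^2}2 . \qedhere
\]
\end{proof}

\begin{corollary}[Painlev\'e property]
Assume \eqref{auto} and $\Z_N\not\equiv0$. Then $\tau_N$ extends holomorphically to the universal cover of the set of times where the four leading coefficients are nonzero. Its zeros are exactly the points where the RHP has no solution. The coefficients of $D_N$ are meromorphic, with poles only at these zeros.
\end{corollary}

\begin{proof}
Along a path of times, rotate $\Gamma$ and the cycles rigidly, so that the argument of the leading term of each potential stays fixed along the ends. By Cauchy's theorem this continues $\Z_N$ and the coefficients of $\hat Y_0$ holomorphically. The factor in \eqref{main2} is holomorphic and nowhere zero. Finally, $P_N$ is determined by a finite linear system with holomorphic coefficients (Lemma~\ref{birk}), so it is meromorphic.
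\end{proof}

\subsection{Application to the two-matrix and Potts models}

\paragraph{The two-matrix model.}
Take $d_2=d_3=1$. The two Gaussian legs only add a quadratic polynomial to $V_0$ and multiply the weight by a factor independent of $x$. Here $\g=\mathfrak{sl}_{d_1+1}$, the space $\g_1$ is the off-diagonal part of the first row, and
\[
x^\lambda=\diag(x^N,x^{-n_{1,0}},\dots,x^{-n_{1,d_1-1}}).
\]
Our RHP is that of \cite{KM}, and \eqref{main1} is the main theorem of \cite{BM}.

\begin{remark}
The recursion derived in \cite{BM} gives $\tau_N^\Xi=v_1^{m_1}\Z_N$, in agreement with \eqref{main1}. In the final statement of the arXiv version, the power is printed on the other side of the equation.
\end{remark}

\paragraph{Two cubic legs.}
Take $(d_1,d_2,d_3)=(2,2,d)$. Then $\g=\mathfrak{so}_{2d+4}$ acts on $\C^d\oplus(\C^2\otimes\C^2)\oplus(\C^d)^*$. The form on the middle summand is $\eta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)^{\otimes2}$. Put $\mathbf p=\mathbf w_1\otimes\mathbf w_2$ and $\mathbf c=e^{-V_0}\mathbf w_3$. The vector $\mathbf p$ is isotropic, so $w^2=0$. Up to a constant diagonal conjugation, the RHP reads
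\begin{gather*}
Y_{N,+}=Y_{N,-}\begin{pmatrix}1_d&2\pi i\,\mathbf c\,\mathbf p^T\eta&0\\0&1_4&-2\pi i\,\mathbf p\,\mathbf c^T\\0&0&1_d\end{pmatrix},\\
x^\lambda=\diag\big(x^{n_{3,0}},\dots,x^{n_{3,d-1}};\ x^\nu,1,1,x^{-\nu};\ x^{-n_{3,0}},\dots,x^{-n_{3,d-1}}\big),\qquad \nu=N\bmod2 .
\end{gather*}
The tau-function of this linear system of rank $2d+4$ is $\Z_N^2$ times an elementary factor.

\paragraph{The three-state Potts model.}
Take $V_0=x^2/(2K)$ and $V_l=W_l+Ky^2/2$, with $W_l$ cubic. Integrating out $M_0$ gives a constant times
\[
K^{N^2/2}\int\exp\tr\Big(-\sum_lW_l(M_l)+K\sum_{l<l'}M_lM_{l'}\Big)\,\dd M_1\,\dd M_2\,\dd M_3 .
\]
This is Kazakov's model \cite{Kaz}; unequal $W_l$ correspond to an external field.

The Hermitian integral converges when $K>0$, the real quadratic part of the action is positive definite, and the cubic coefficients are imaginary. Tilting the ends of the real line then gives cycles in our sense. The integral tends to a nonzero Gaussian integral as the cubic coefficients tend to $0$, so $\Z_N\not\equiv0$.

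The RHP is the previous one with $d=2$, and has size $8\times8$. Let $y_l^\circ$ be the zero of $V_l''$. Then \eqref{sf} gives $s_l=-V_l(y_l^\circ)$ and $f_l=V_l'(y_l^\circ)^3/(12v_l)$. Hence
\[
\Z_N=c'\,\tau_N\prod_{l=1}^3v_l^{-\frac{N^2}4-\frac1{48}}\exp\Big(-NV_l(y_l^\circ)-\frac{V_l'(y_l^\circ)^3}{12\,v_l}\Big).
\]

\section{Outlook}

Condition \eqref{dynkin} is what makes $\g$ finite-dimensional, and we prove nothing beyond it. For the legs $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, and for four cubic legs, the lattice \eqref{rho} or its four-legged analogue is of affine type. One may expect connections of infinite rank in those cases.

We have also kept the potentials polynomial and the contours free of endpoints. Hard edges for $M_0$ would need a substitute for Step 2 in the proof of Thm.~\ref{rhp}. Finally, the $8\times8$ problem suggests a steepest descent analysis of the critical Potts model, parallel to the one carried out for the Ising model in \cite{DHL}.

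\appendix

\section{Birkhoff factorization in the basic representation}\label{A}

We use the following standard facts on polynomial loop groups \cite[Chs.~4, 8, 9]{PS}, \cite[Ch.~XIII]{Kum}.
\begin{enumerate}
\item[(a)] Every element of $G[x,x^{-1}]$ can be written as $k_-x^\beta k_+$, with $k_\pm\in G[x^{\pm1}]$ and $\beta\in\mathsf Q$.
\item[(b)] The group $G[x,x^{-1}]$ acts projectively on $\mathcal F$. If $X$ is conjugate to a multiple of a root vector, then $\exp(Xx^n)$ acts by the exponential series. The group $G[x]$ preserves the line of $|0\rangle$, and $G[x^{-1}]$ preserves the line of $\langle0|$. The loop $x^{-\beta}$ maps $|0\rangle$ to a multiple of $|\beta\rangle$, and $\langle0|x^{\beta}$ is a multiple of $\langle\beta|$.
\item[(c)] As operators on $\mathcal F$, one has $kXk^{-1}=\Ad_kX-\res(k^{-1}k',X)$ for $k\in G[x,x^{-1}]$ and $X\in\g[x,x^{-1}]$.
\end{enumerate}

\begin{lemma}\label{birk}
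Let $g\in G_-$ depend holomorphically on $t$, and put $\sigma=\langle\lambda|g^{-1}|0\rangle$. There is a $P\in G[x]$ with $Pgx^{-\lambda}\in G_-$ if and only if $\sigma\ne0$. In that case $P$ is the unique solution of a finite linear system with holomorphic coefficients, and
\[
\delta\log\sigma=\res\big(P^{-1}P',\ \delta g\,g^{-1}\big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and a tangent vector, and let $X$ be the corresponding value of $\delta g\,g^{-1}$. Then $\delta\sigma=-\langle\lambda|g^{-1}X|0\rangle$.

Let $M$ be large compared with $\lambda$, and let $k=1+O(x^{-M})$ be an element of $G_-$. Then $\langle\lambda|k^{-1}=\langle\lambda|$ and $x^\lambda kx^{-\lambda}\in G_-$. So replacing $g$ by $gk$ changes neither $\sigma$, nor $\langle\lambda|g^{-1}X|0\rangle$, nor the condition on $P$.

The conjugates of root vectors span $\g$. Arguing order by order in $x^{-1}$, we may therefore assume that $g$ is a finite product of loops $\exp(X_ix^{-n_i})$ as in (b), with $n_i\ge1$. We may also truncate $X$ at high order.

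Write $x^\lambda g^{-1}=k_-x^\beta k_+$ as in (a). By (b), $\sigma$ is a nonzero multiple of $\langle0|{-\beta}\rangle$, so $\sigma\ne0$ exactly when $\beta=0$. In that case we normalize $k_-(\infty)=1$, and $P=k_+$ has the required property. Conversely, if $P$ exists, then $x^\lambda g^{-1}P^{-1}$ lies in $G[x^{-1}]$. This is a factorization with $\beta=0$, so $\sigma\neq0$.

Suppose that $P$ exists. Then $\langle\lambda|g^{-1}$ is proportional to $\langle0|P$, and $P|0\rangle$ is proportional to $|0\rangle$. Hence
\[
\frac{\delta\sigma}{\sigma}=-\langle0|PXP^{-1}|0\rangle=\res(P^{-1}P',X).
\]
The last equality uses (c) and the fact that every element of $\g[x,x^{-1}]$ has zero vacuum expectation.

Finally, the condition $Pgx^{-\lambda}=1+O(x^{-1})$ bounds the degree of $P$ and is a finite linear system for its entries. If $P_1$ is any other matrix solution, then $P_1P^{-1}$ is a polynomial that tends to $1$, so $P_1=P$. A holomorphic linear system that is uniquely solvable on an open set has a holomorphic solution there.
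\end{proof}

\section{The system attached to one leg}\label{B}

We omit the index $l$ throughout.

\begin{proof}[Proof of Lemma~\ref{formal}]
Under the substitution $y=\zeta z$, the exponent $xy-V(y)$ becomes
\[
\zeta^{d+1}\Big(z-\frac{vz^{d+1}}{d+1}+O(\zeta^{-1})\Big).
\]
Its leading part has a nondegenerate saddle point at $z=\mu$. Integrate $y^je^{xy-V(y)}$ over a short arc of steepest descent through this point. We have $V''(y(\zeta))\sim d\,\mu^{-1}\zeta^{d-1}$. So, up to a numerical factor independent of $j$, the saddle point expansion is
\[
\hat w_j=e^{s}\mu^{j+1/2}\,\zeta^j\big(1+O(\zeta^{-1})\big)\,x^{-\frac{d-1}{2d}}\,e^{q(\zeta)},
\]
where the bracket is a power series in $\zeta^{-1}$, holomorphic in $t$. The ends of the arc contribute exponentially smaller terms. Hence the $\hat w_j$ obey \eqref{rules}, and $(\hat w_0,\dots,\hat w_{d-1})^T$ solves \eqref{leg}.

For $j<d$, write the series that multiplies $x^{-(d-1)/2d}e^{q}$ in $\hat w_j$ as $\sum_{i=0}^{d-1}F_{ji}(x)\zeta^i$, with $F_{ji}\in\C[[x^{-1}]]$. Then $F_{ji}(\infty)=0$ for $i>j$, and $F_{jj}(\infty)=e^s\mu^{j+1/2}$.

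Replacing $\zeta$ by $\varpi^k\zeta$ in these series and in $q$ gives $d$ solutions. They are the columns of $Fx^SCe^T$. This matrix is invertible, so the system is compatible.
\end{proof}

\begin{lemma}\label{legtau}
We have $\displaystyle-\res\tr\big(\hat\Phi^{-1}\hat\Phi'\,\delta T\big)=\delta f+\frac{d-1}{24d}\,\delta\log v$.
\end{lemma}

\begin{proof}
Write $q_k=q(\varpi^k\zeta)$ and $y_k=y(\varpi^k\zeta)$. In this proof a prime on these functions means $\dd/\dd x$. The $y_k$ are the eigenvalues of the companion matrix $A$, hence also of
\[
M=(Fx^SC)^{-1}A\,(Fx^SC)=T'+R,\qquad R=\frac{C^{-1}SC}{x}+O(x^{-1-1/d}).
\]
The left side of the lemma equals $-\res\sum_kM_{kk}\,\delta q_k$.

The differences $q_k'-q_j'$ have exact order $x^{1/d}$. Second order perturbation theory therefore gives
\[
y_k=M_{kk}+\sum_{j\ne k}\frac{R_{kj}R_{jk}}{q_k'-q_j'}+O(x^{-3-2/d}).
\]
Since $\delta q_k=O(x^{1+1/d})$, the error term does not affect the residue. The left side of the lemma is thus
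\begin{equation}\label{two}
-\res\sum_ky_k\,\delta q_k+\frac12\res\sum_{j\ne k}R_{kj}R_{jk}\,\frac{\delta q_k-\delta q_j}{q_k'-q_j'} .
\end{equation}

Consider the second term. From $q_k\sim\frac d{d+1}\,\mu\,\varpi^kx^{1+1/d}$, the fraction equals $-\frac{x}{d+1}\,\delta\log v+o(x)$. For $j\ne k$ we have $(C^{-1}SC)_{kj}=1/\big(d(\varpi^{j-k}-1)\big)$. Using $\sum_{m=1}^{d-1}|1-\varpi^m|^{-2}=(d^2-1)/12$, we obtain
\[
\frac12\sum_{j\ne k}R_{kj}R_{jk}=\frac{d^2-1}{24\,d\,x^2}+o(x^{-2}).
\]
So the second term of \eqref{two} is $\frac{d-1}{24d}\,\delta\log v$.

For the first term, write $xy_k-V(y_k)=q_k+s+r_k$ with $r_k=O(x^{-1/d})$. Since $y_k$ is a critical point,
\[
y_k=q_k'+r_k',\qquad \delta q_k+\delta s+\delta r_k=-(\delta V)(y_k).
\]
The sum $\sum_ky_k\,(\delta V)(y_k)$ is a symmetric polynomial in the roots, hence a polynomial in $x$, and has no residue. Only the cross terms can produce the power $x^{-1}$, so
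\[
\res\sum_k\big(r_k'\,\delta q_k+q_k'\,\delta r_k\big)=0 .
\]
By \eqref{sf}, $f=-\frac12\res\sum_kr_k'q_k$. Integrating by parts, we conclude that
\[
\delta f=-\frac12\res\sum_k\big(r_k'\,\delta q_k-q_k'\,\delta r_k\big)=-\res\sum_kr_k'\,\delta q_k=-\res\sum_ky_k\,\delta q_k . \qedhere
\]
\end{proof}

\end{document}
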